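# The Lo–Mendell–Rubin Test Has Asymptotic Size One

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the widely used test of Lo, Mendell and Rubin (2001) for the number of components in a Normal mixture. The test refers the likelihood ratio of two fitted mixtures to a weighted sum of chi-squared variables, with weights estimated from the data. Jeffries (2003) pointed out that its justification is flawed, but it has remained open whether the test nevertheless controls the type I error. We settle this question for univariate mixtures with a common unknown variance. At every distribution in the null hypothesis, for any number of components and at any nominal level, the probability of rejection tends to one. The main step is to show that the information matrix equality holds at the maximum likelihood fit of an overfitted mixture, even though the model is singular. The estimated critical value therefore stays bounded while the statistic diverges. We find the rate at which the p-value tends to zero, and we extend the result to the adjusted, robust and studentized versions of the test and to large compact parameter spaces.

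## 1 Introduction

A basic question in fitting a mixture model is whether an additional component improves the fit by more than chance would explain. The likelihood ratio is the natural statistic for this purpose. It is hard to calibrate, because a mixture with too many components is not identifiable.

Lo, Mendell and Rubin (2001) proposed to calibrate it using the theory of Vuong (1989) for comparing two models in Kullback–Leibler distance. Their procedure, which we call the LMR test, needs only the scores and Hessians of the two fitted models. It avoids the bootstrap, it is built into standard software, and it is a routine way of choosing the number of classes in the behavioral and health sciences (Nylund et al., 2007; Vermunt, 2024).

Jeffries (2003) observed that Vuong's regularity conditions fail under the null hypothesis. This invalidates the derivation, but it does not tell us what the test does. Nor is the matter decided by the result of Hartigan (1985) that the likelihood ratio can diverge. The LMR critical value is random, and it is computed by inverting a Hessian close to a singularity of the model. It could diverge as well, and so keep up with the statistic.

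In this paper we show that it does not. We describe the maximum likelihood fit of an overfitted mixture precisely enough to determine its Hessian. Each surplus component settles on a high peak of a random process in the tails of the data. At such a peak the curvature of the process is determined by its height, and this makes the Hessian agree with the outer product of the scores, as it would in a regular model. As a result, the LMR test rejects a true null hypothesis with probability tending to one.

### 1.1 Related Work

The available evidence on the size of the LMR test comes from simulations (Lo et al., 2001; Jeffries, 2003; Nylund et al., 2007; Vermunt, 2024), and its conclusions vary with the design. Shi (2015) and Schennach and Wilhelm (2017) give versions of Vuong's test with uniform size control. They assume identified parameters, so their results do not apply to overfitted mixtures.

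Much more is known about the likelihood ratio itself. On compact parameter spaces its limit is typically a functional of a Gaussian process (Dacunha-Castelle and Gassiat, 1999; Chen and Chen, 2003). For one component against two, with known variance and unrestricted means, Hartigan (1985) conjectured that it grows like $\log\log n$. This was established by Bickel and Chernoff (1993) and Liu and Shao (2004). We borrow from this work the normalized score process and the separate treatment of means near the sample extremes. We need the growth rate for any number of components and an unknown variance, so we derive it along the way. Our main contribution is the analysis of the estimated critical value.

The fact that a smooth Gaussian process has a nearly deterministic shape around a high maximum is classical (Leadbetter et al., 1983). We prove the version that we need for an empirical process.

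### 1.2 Outline

Section 2 defines the test and gives the main results. Section 3 treats variants of the test, and Section 4 treats its use for model selection. Section 5 concludes. The technical proofs are in the Appendix.

### 1.3 Notation

We write $\phi_\sigma$ for the $N(0,\sigma^2)$ density, $\phi=\phi_1$, and $\Phi$ for the standard Normal distribution function. The variables $\xi,\xi_1,\xi_2,\dots$ are independent standard Normals. For a function $g$, $Pg$ is its mean under the true distribution, $P_ng$ is its sample mean, $\nu_n(g)=\sqrt n(P_ng-Pg)$ and $\|g\|_p=(P|g|^p)^{1/p}$.

Constants $C$ may depend on the true distribution and the number of fitted components, and may change from line to line. A quantity is $\tilde O(a_n)$ if it is $O(a_n(\log n)^C)$. An event holds with high probability (w.h.p.) if its probability tends to one.

## 2 Setup and the LMR Procedure

We observe an i.i.d. sample $X_1,\dots,X_n$ from
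$$f_0(x)=\sum_{j=1}^k\pi_j\phi_{\sigma_0}(x-\mu_j),\qquad \pi_j>0,\quad \mu_1<\dots<\mu_k .$$
The model $\mathcal P_K$ consists of the densities
$$f_\theta(x)=\sum_{j=1}^K w_j\phi_\sigma(x-t_j),\qquad \theta=(w_2,\dots,w_K,t_1,\dots,t_K,\sigma^2),$$
where $w_j\ge0$, $\sum_j w_j=1$, $\sigma>0$ and $|t_j|\le R_n$. The usual unrestricted model has $R_n=\infty$. We allow finite $R_n$ in order to cover compact parameter spaces as well.

Let $\ell(f)=\sum_i\log\{f(X_i)/f_0(X_i)\}$, and let $\hat f_K=f_{\hat\theta_K}$ be a global maximizer of the likelihood over $\mathcal P_K$. A maximizer exists almost surely when $n>K$.

### 2.1 The Test

To test $K_0$ components against $K_1>K_0$, we compute
$$\mathrm{LR}_n=2\{\ell(\hat f_{K_1})-\ell(\hat f_{K_0})\}.$$
Let $U_K$ be the $n\times 2K$ matrix whose rows are the scores $\nabla_\theta\log f_\theta(X_i)$ at $\hat\theta_K$, and define
$$B_K=U_K^TU_K,\qquad H_K=-\sum_{i=1}^n\nabla^2_\theta\log f_\theta(X_i)\Big|_{\theta=\hat\theta_K}.$$
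The weights $\gamma_1,\dots,\gamma_d$, where $d=2(K_0+K_1)$, are the eigenvalues of the sample version of Vuong's matrix,
$$W=\begin{pmatrix}B_{K_1}H_{K_1}^{-1}&U_{K_1}^TU_{K_0}H_{K_0}^{-1}\\ -U_{K_0}^TU_{K_1}H_{K_1}^{-1}&-B_{K_0}H_{K_0}^{-1}\end{pmatrix}.$$
At interior maximizers they do not depend on the parametrization. The LMR p-value is
$$p_n=\mathbb P\Big(\sum_{i=1}^d\gamma_i\xi_i^2\ge \mathrm{LR}_n\ \Big|\ X_1,\dots,X_n\Big),$$
and the test rejects when $p_n\le\alpha$. If either Hessian is singular we set $p_n=1$.

### 2.2 Size

The relevant scale is $\lambda_n$, defined by
$$b_n=\min\{R_n,\sqrt{\log n}\},\qquad \lambda_n^2=2\log b_n .$$
In the unrestricted model, $\lambda_n^2=\log\log n$.

**Theorem 1.** *Suppose that $R_n\to\infty$, with $R_n=\infty$ allowed, and that $k\le K_0<K_1$. Then*
$$\frac{\mathrm{LR}_n}{\lambda_n^2}\overset{p}{\to}K_1-K_0,\qquad \max_i|\gamma_i|\overset{p}{\to}1,\qquad \frac{\log p_n}{\lambda_n^2}\overset{p}{\to}-\frac{K_1-K_0}{2}.$$
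*In particular, $\mathbb P(p_n\le\alpha)\to1$ for every $\alpha\in(0,1)$. If $K_0=k$, then $2(K_1-k)$ of the weights tend to one in probability and the others tend to zero.*

**Remarks:**

1. The failure occurs at every fixed null distribution, however well separated its components are.
2. When $K_0=k$, the reference distribution converges to $\chi^2_{2(K_1-k)}$. The LMR calibration thus reduces to the naive parameter count that it was meant to replace.
3. In the unrestricted model, $p_n=(\log n)^{-(K_1-K_0)/2+o_P(1)}$. This decay is slow, so the theorem is compatible with simulations that find a moderate size at practical sample sizes.

### 2.3 Geometry of the Overfitted Mixture

Theorem 1 rests on the following description of the fit. Let $\Pi_K$ be the orthogonal projection of $\mathbb R^n$ onto the column space of $U_K$.

**Theorem 2.** *Suppose that $R_n\to\infty$, and let $K=k+r$ with $r\ge0$.*

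1. *Both $2\ell(\hat f_K)/\lambda_n^2$ and $\lambda_n^{-2}\sum_i\log^2\{\hat f_K(X_i)/f_0(X_i)\}$ tend to $r$ in probability.*
2. *W.h.p. $\hat\theta_K$ is an interior point. The variance and $k$ of the fitted components converge in probability to the true ones. The other $r$ components have $|\hat t_j|\overset{p}{\to}\infty$, $\hat w_j\overset{p}{\to}0$, and $n\hat w_j\ge n^{1/5}$ w.h.p.*
3. *W.h.p. $B_K$ and $H_K$ are positive definite, and $B_K^{-1/2}H_KB_K^{-1/2}\overset{p}{\to}I$.*
4. *In operator norm, $(I-\Pi_K)\Pi_k\overset{p}{\to}0$.*

**Remark:** Several familiar checks therefore give no warning of overfitting. The Hessian is nonsingular, the robust and model-based standard errors agree, and every fitted class size $n\hat w_j$ tends to infinity.

We prove Theorem 2 in the Appendix. Given this result, the proof of Theorem 1 is short.

*Proof of Theorem 1.* The limit of $\mathrm{LR}_n/\lambda_n^2$ follows from part 1. Next, $W$ factors as
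$$W=\begin{pmatrix}U_{K_1}^T\\-U_{K_0}^T\end{pmatrix}\begin{pmatrix}U_{K_1}H_{K_1}^{-1}&U_{K_0}H_{K_0}^{-1}\end{pmatrix}.$$
Its nonzero eigenvalues are therefore those of the symmetric matrix
$$U_{K_1}H_{K_1}^{-1}U_{K_1}^T-U_{K_0}H_{K_0}^{-1}U_{K_0}^T.\tag{1}$$
By part 3, this matrix is within $o_P(1)$ of $M=\Pi_{K_1}-\Pi_{K_0}$ in operator norm.

The spectrum of $M$ lies in $[-1,1]$. W.h.p. $\Pi_{K_1}$ has the larger rank, so its range meets the kernel of $\Pi_{K_0}$ nontrivially and $1$ is an eigenvalue of $M$. Hence the largest weight, say $\gamma_1$, and $\max_i|\gamma_i|$ both tend to one. W.h.p. we then have
$$\mathbb P(\xi^2\le1)^{d-1}\,\mathbb P(\gamma_1\xi^2\ge \mathrm{LR}_n+2d)\ \le\ p_n\ \le\ \mathbb P(\gamma_1\chi^2_d\ge \mathrm{LR}_n),$$
where the probabilities are conditional on the data. It follows that $\log p_n=-(1+o_P(1))\mathrm{LR}_n/2$.

If $K_0=k$, part 4 gives $M^2-M=2\Pi_k-\Pi_{K_1}\Pi_k-\Pi_k\Pi_{K_1}\overset{p}{\to}0$. So each of the at most $d$ nonzero eigenvalues of $M$ is close to $0$ or $1$. Their sum is $2(K_1-k)$, which gives the last claim. $\Box$

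## 3 Variants of the Test

In this section we consider several modifications of the test. We assume throughout that $k\le K_0<K_1$.

**The Adjusted and Robust Tests.** Lo et al. (2001) also suggest dividing $\mathrm{LR}_n$ by a correction factor of the form $1+O(1/\log n)$. Vermunt (2024) reports that one common implementation replaces $H_K^{-1}$ by the sandwich matrix $H_K^{-1}B_KH_K^{-1}$. By part 3 of Theorem 2, this replacement changes (1) by $o_P(1)$. So Theorem 1 holds for both versions.

**Compact Parameter Spaces.** Vuong's theory assumes that the parameter space is compact. This assumption does not restore validity.

**Corollary 3.** *Let $\beta(R)$ be the lower limit, as $n\to\infty$, of the rejection probability when $R_n=R$ is fixed. Then $\beta(R)\to1$ as $R\to\infty$.*

*Proof.* Otherwise there are $\varepsilon>0$, $R^{(i)}\uparrow\infty$ and $n_i\uparrow\infty$ such that the rejection probability at $(n_i,R^{(i)})$ is at most $1-\varepsilon$. Setting $R_n=R^{(i)}$ for $n_i\le n<n_{i+1}$ contradicts Theorem 1. $\Box$

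The same argument applies if $\sigma$ is also confined to a compact neighborhood of $\sigma_0$, because the fitted variance is consistent.

**The Studentized Test.** Vuong's other statistic, which is referred to a Normal quantile, is
$$V_n=\frac{\sum_i\Delta_i}{\{\sum_i(\Delta_i-\bar\Delta)^2\}^{1/2}},\qquad \Delta_i=\log\frac{\hat f_{K_1}(X_i)}{\hat f_{K_0}(X_i)}.$$

**Corollary 4.** *If $R_n\to\infty$ then $V_n\overset{p}{\to}\infty$.*

*Proof.* By part 1 of Theorem 2, the numerator is $(K_1-K_0+o_P(1))\lambda_n^2/2$ and the denominator is $O_P(\lambda_n)$. $\Box$

## 4 Sequential Model Selection

In applications one tests $K$ components against $K+1$, for $K=1,2,\dots$, and reports the first value $\hat k$ that is not rejected. With a test of asymptotic level $\alpha$, this rule would overestimate $k$ with limiting probability at most $\alpha$. With the LMR test we obtain the following.

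**Corollary 5.** *If $R_n\to\infty$, then $\mathbb P(k\le\hat k\le m)\to0$ for every fixed $m$. In particular $\mathbb P(\hat k=k)\to0$. If the data come from a single Normal distribution, then $\hat k\overset{p}{\to}\infty$.*

*Proof.* Apply Theorem 1 to $(K_0,K_1)=(K,K+1)$ for each $K=k,\dots,m$. $\Box$

## 5 Conclusion

We have shown that the LMR test has limiting type I error one at every univariate Normal mixture with a common variance. Its weights are computed from the curvature of the likelihood at the maximizer, where the model looks regular. They do not account for the search over many peaks that produced the maximizer. Tests with proven error control include the EM test (Chen et al., 2012) and the split likelihood ratio test (Wasserman et al., 2020).

Our results concern the global maximizer, with no lower bound on the mixing weights. They do not cover unequal variances, multivariate data or latent class models. It would be useful to know whether the error grows faster in those settings.

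## Appendix A: Supporting Lemmas

We rescale so that $\sigma_0=1$, which changes $\lambda_n^2$ by $O(1)$. We fix $K\ge k$, write $\lambda=\lambda_n$ and $\hat f=\hat f_K$, and drop the hats from the fitted parameters. Define
$$m_n=\log\log n,\qquad \delta_n=e^{-m_n^2},\qquad F(x)=e^{x^2/100}.$$
Note that any quantity that is $\tilde O(\delta_n)$ tends to zero.

Let $y_n>0$ solve $n\phi(y_n)/y_n=1/m_n$, so that $y_n^2=2\log n+O(m_n)$, and put
$$\mathcal X_n=[\mu_1-y_n,\ \mu_k+y_n].$$
The whole sample lies in $\mathcal X_n$ with probability at least $1-2/m_n$.

### A.1 A Preliminary Rate

**Lemma 1.** *There is a $\kappa>0$ such that, w.h.p., every fitted mean with positive weight lies in $\mathcal X_n$, and*
$$h^2(\hat f,f_0):=\int\big(\hat f^{1/2}-f_0^{1/2}\big)^2\le \frac{C\log n}{n},\qquad |\sigma-1|\le n^{-\kappa}.$$
*The fitted mixing distribution converges weakly to the true one, in probability.*

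*Proof.* Moving a mean that lies outside the range of the data toward that range increases the likelihood. This gives the first claim.

By the Glivenko–Cantelli theorem there is an $\varepsilon>0$ such that, w.h.p., no $K$ intervals of length $2\varepsilon$ together contain more than half of the data. Then $P_n\log f_\theta\le-\log\sigma-\varepsilon^2/(4\sigma^2)$ for all $\theta$. Since $\ell(\hat f)\ge0$, we get $1/C\le\sigma\le C$ w.h.p.

We now use a standard net argument (see Wong and Shen, 1995). Round the means and $\sigma$ to multiples of $n^{-3}$, round the weights up to such multiples, and renormalize. This gives a density $\tilde f$, from a fixed set of at most $n^C$ densities, with $\hat f\le(1+1/n)\tilde f$ on $\mathcal X_n$ and $h(\hat f,\tilde f)\le1/n$. In particular $\ell(\tilde f)\ge-1$. For a fixed density $f$, Markov's inequality applied to $e^{\ell(f)/2}$ gives
$$\mathbb P(\ell(f)\ge-1)\le e^{1/2-nh^2(f,f_0)/2}.$$
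A union bound proves the Hellinger rate.

Suppose a sequence of $K$-component mixtures with $1/C\le\sigma\le C$ converges to $f_0$ in $L^1$. Along a subsequence, the variances converge and the mixing measures converge vaguely. The limits define a finite Normal mixture equal to $f_0$, so by identifiability they are the true variance and mixing distribution. This proves consistency.

For the rate of $\sigma$ we use a trigonometric version of the moment determinants of Lindsay (1989). Let $\varphi_f$ be the characteristic function of $f$, and set
$$\mathcal D(v,f)=\det\big[e^{v(i-j)^2/2}\varphi_f(i-j)\big]_{i,j=0}^K .$$
At $(\sigma^2,\hat f)$ the matrix has rank at most $K$. Hence $|\mathcal D(\sigma^2,f_0)|\le C\int|\hat f-f_0|=\tilde O(n^{-1/2})$.

The function $\mathcal D(\cdot,f_0)$ is entire. It is positive for $v<1$, since then $e^{vu^2/2}\varphi_{f_0}(u)$ is the characteristic function of a distribution with a density. Its zero at $v=1$ therefore has finite order, and the rate follows. $\Box$

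### A.2 Components with Bounded Means

**Lemma 2.** *For each $R$ there is a constant $C_*(R)$ with the following property. Suppose that $K'\le K$, $|t_j|\le R$ and $|\sigma^2-1|\le1/200$. Let $g=\sum_{j\le K'}w_j\phi_\sigma(\cdot-t_j)-f_0$, with arbitrary real weights, and let $a=g/f_0$. Then*
$$|a|+|a'|\le C_*(R)\|a\|_1F.$$
*Moreover, there are variables $\zeta_n=O_P(1)$, not depending on $a$ or $R$, such that*
$$|\nu_n(a)|\le C_*(R)\|a\|_1\zeta_n,\qquad|\nu_n(a^2)|\le2C_*(R)^2\|a\|_1^2\zeta_n.$$

*Proof.* In this proof constants may depend on $R$. With $\tau=\sigma^2-1$, define the entire function
$$E(z)=\int e^{zx-z^2/2}g(x)\,dx=e^{\tau z^2/2}\sum_jw_je^{t_jz}-\sum_j\pi_je^{\mu_jz}.$$
The operator $\prod_j(\partial_z-\tau z-t_j)$ annihilates the first term. It maps the second to a combination of the functions $z^le^{\mu_jz}$ with $l\le K$, and these are annihilated by $\prod_j(\partial_z-\mu_j)^{K+1}$.

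Thus there are $N\le K+k(K+1)$ affine functions $q_l$, with $|q_l(z)|\le C+|\tau z|$, for which the recursion $E_0=E$, $E_{l+1}=E_l'-q_lE_l$ ends with $E_N=0$. The vector $(E_0,\dots,E_{N-1})$ solves a linear differential system whose matrix has norm at most $C+|\tau z|$. Its value at zero has norm at most $C\eta$, where $\eta=\max_{l<N}|E^{(l)}(0)|$. Gronwall's inequality along rays gives
$$|E(z)|\le C\eta\exp(C|z|+|z|^2/400).$$
By Cauchy's estimate, $E'$ satisfies a bound of the same form.

A Gaussian integral, computed for each component, shows that $g(x)/\phi(x)=\mathbb E\,E(x+i\xi)$. The ratio $\phi/f_0$ and its derivative are bounded by $Ce^{C|x|}$. Therefore $|a|+|a'|\le C\eta F$.

Each $E^{(l)}(0)$ is the integral of a Hermite polynomial against $g$. So, for any $T$,
$$\eta\le C(1+T)^N\|a\|_1+C\eta\int_{|x|>T}(1+|x|)^NFf_0 .$$
Taking $T$ large gives $\eta\le C\|a\|_1$, which proves the first claim.

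The other two claims follow by integration by parts, with $\zeta_n=\int F(x)^2|\nu_n(1_{(-\infty,x]})|\,dx$. This variable has bounded mean because $f_0$ has Gaussian tails. $\Box$

We may take $C_*$ nondecreasing, with $C_*(R)\ge R+1$. Let $C_*^{(i)}$ denote its $i$th iterate. We fix a sequence $\rho_n\to\infty$ that grows so slowly that $C_*^{(K+1)}(\rho_n)\le\sqrt\lambda$ for large $n$.

### A.3 Components in the Tails

For $t\notin[\mu_1,\mu_k]$, let $s=s(t)$ be $t$ minus the nearest true mean. Define
$$N_t=\Big\|1_{\mathcal X_n}\frac{\phi(\cdot-t)}{f_0}\Big\|_2,\qquad e_t=1_{\mathcal X_n}\frac{\phi(\cdot-t)}{N_tf_0},\qquad z_t(x)=x-t-s.$$
Since $\|e_t\|_2=1$, we have
$$\partial_te_t=\{z_t-P(z_te_t^2)\}e_t.\tag{2}$$
We distinguish a Gaussian range and an extreme range, each of which is a union of two intervals:
$$\mathcal G=\{t:\rho_n\le|t|\le R_n,\ |s|\le y_n/2-m_n\},\qquad \mathcal E=\{t:y_n/2-m_n<|s|\le y_n\}.$$

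**Lemma 3.** *Let $p$ be a fixed polynomial. The following hold uniformly in $t$.*

1. *On $\mathcal G$: $N_t\asymp e^{s^2/2}$, $\sup_x e_t=O(\sqrt n\,\delta_n)$ and $P\{p(z_t)e_t^2\}\to\mathbb Ep(\xi)$.*
2. *On $\mathcal E$: $N_t\ge n^{1/4-o(1)}$ and $\sup_xe_t^2\le Cnm_n$. Also $\int_{\mathcal E}\|\partial_te_t\|_2\,dt=O(m_n)$.*
3. *The function $G_n(x)=\sup_{t\in\mathcal G}(1+|x|+|t|)^5e_t(x)$ satisfies $P(FG_n)\to0$.*
4. *On $\mathcal G$, and for $|\sigma-1|\le n^{-\kappa}$,*
$$\frac{\sqrt n}{N_t}\int_{\mathcal X_n^c}|p(z_t)|\phi_\sigma(x-t)\,dx=\tilde O(\delta_n).$$

*Proof.* By symmetry we take $t>\mu_k$. Put $y=x-\mu_k$, so that $z_t=y-2s$. The function $\psi(y)=\phi(y)/f_0(x)$ is nondecreasing, is at least $1$ for $y\ge0$, and tends to $1/\pi_k$. On $\mathcal X_n$,
$$N_te_t=e^{sy-s^2/2}\psi(y),\qquad N_t^2e_t^2f_0=e^{s^2}\phi(y-2s)\psi(y).$$
It follows that $N_t^2\asymp e^{s^2}\Phi(y_n-2s)$. It also follows that the density $e_t^2f_0$ is at most $C$ times the density of a $N(2s,1)$ variable conditioned to lie below $y_n$.

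The function $e_t$ is largest at the right end of $\mathcal X_n$, where $f_0\ge\pi_ky_n/(nm_n)$. So
$$\sup_xe_t^2\le C\,\frac{nm_n}{y_n}\,\frac{\phi(y_n-2s)}{\Phi(y_n-2s)}.$$
This gives the two bounds on $\sup_x e_t$. On $\mathcal G$ we have $s\to\infty$ and $y_n-2s\to\infty$, and the rest of part 1 follows by dominated convergence.

The lower bound on $N_t$ in part 2 is immediate for $s\le y_n/2$. For larger $s$ it follows from Mills' ratio and
$$s^2-(2s-y_n)^2/2=y_n^2/2-(y_n-s)^2\ge y_n^2/4.$$
By (2), $\|\partial_te_t\|_2^2$ is the variance of $y$ under $e_t^2f_0$. Comparison with the conditioned Normal bounds it by $C\min\{1,(2s-y_n)_+^{-2}\}$. Integrating the square root over $\mathcal E$ gives $O(m_n+\log y_n)=O(m_n)$.

For part 3, note that $e_t\le Ce^{y^2/4}e^{-(s-y/2)^2}$ on $\mathcal G$. So $FG_n$ has a fixed $P$-integrable bound and tends to zero pointwise.

For part 4, the set $\mathcal X_n^c$ is at distance $y_n-s$ from $t$. The left side is therefore $\tilde O(1)$ times
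$$\sqrt n\,e^{-s^2/2-(y_n-s)^2/2}=\sqrt n\,e^{-y_n^2/4}e^{-(y_n/2-s)^2}=\tilde O(\delta_n).\qquad\Box$$

### A.4 The Score Process

Define
$$Z(t)=\nu_n(e_t),\qquad Y(t)=\nu_n\{(z_t^2-1)e_t\}/\sqrt2,\qquad J_{t,\sigma}(x)=\frac{\phi_\sigma(x-t)}{\phi(x-t)}.$$
The process $Y$ measures the part of the curvature of $Z$ that is not determined by its height. For $x,t\in\mathcal X_n$ and $|\sigma-1|\le n^{-\kappa}$, we have $J_{t,\sigma}(x)=1+\tilde O(n^{-\kappa})$.

We will repeatedly use $\mathbb E|\nu_n(g)|\le\|g\|_2$, together with the following bound for a smooth function $Q$ on an interval $I$ containing $t_0$:
$$\sup_I|Q|\le|Q(t_0)|+\int_I|Q'|.\tag{3}$$

**Lemma 4.** *Let $p$ be a fixed polynomial.*

1. $\sup_{\mathcal G}|P_n\{p(z_t)e_t^2\}-\mathbb Ep(\xi)|=o_P(1)$, *and* $\sup_{\mathcal E}P_ne_t^2=O_P(m_n)$.
2. *The supremum of $|\nu_n\{p(z_t)e_t(J_{t,\sigma}-1)\}|$ over $t\in\mathcal G\cup\mathcal E$ and $|\sigma-1|\le n^{-\kappa}$ is $O_P(n^{-\kappa/2})$.*
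3. $\sup_{\mathcal G}\{Z(t)^2+Y(t)^2\}\le(1+o_P(1))\lambda^2$.
4. *For fixed $r\ge1$ there are random $t_1^*,\dots,t_r^*\in\mathcal G$ such that $Z(t_j^*)\ge(1-o_P(1))\lambda$, and $P_n(e_{t_j^*}e_{t_l^*})=o_P(1)$ for $j\ne l$.*

*Proof.* **Part 1.** On $\mathcal G$, the function $p(z_t)e_t^2$ and its $t$-derivative have $L^2$ norm $\tilde O(\sqrt n\delta_n)$. By (3), the expected supremum of $|(P_n-P)\{p(z_t)e_t^2\}|$ is $\tilde O(\delta_n)$. Lemma 3 then gives the first claim. On $\mathcal E$, (3) gives $\mathbb E\sup P_ne_t^2\le2+2\int_{\mathcal E}\|\partial_te_t\|_2\,dt=O(m_n)$.

**Part 2.** The function $p(z_t)e_t\,\partial_\sigma J_{t,\sigma}$ and its $t$-derivative are bounded by $\tilde O(1)e_t$. For each $\sigma$, (3) shows that the supremum over $t$ of its absolute $\nu_n$-value has mean $\tilde O(1)$. Now integrate over $|\sigma-1|\le n^{-\kappa}$.

**Part 3.** Fix a unit vector $(\alpha_1,\alpha_2)$, and let $g_t=\{\alpha_1+\alpha_2(z_t^2-1)/\sqrt2\}e_t$. By Lemma 3 and (2), $\|g_t\|_2\to1$ and $\|\partial_tg_t\|_2=O(1)$ uniformly on $\mathcal G$. Both functions are bounded by $\tilde O(\sqrt n\delta_n)$.

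If $\sup|g|\le\varepsilon\sqrt n$, the inequality $e^x\le1+x+x^2e^{|x|}/2$ gives $\mathbb Ee^{\nu_n(g)}\le\exp(e^{2\varepsilon}\|g\|_2^2/2)$. Using $|x|\le e^x+e^{-x}$, we obtain
$$\mathbb E\big\{|\nu_n(\partial_tg_t)|e^{\lambda\nu_n(g_t)}\big\}\le\sum_\pm\mathbb Ee^{\nu_n(\lambda g_t\pm\partial_tg_t)}\le e^{(1+o(1))\lambda^2/2}.$$
The length of $\mathcal G$ is $O(b_n)=O(e^{\lambda^2/2})$. So (3) gives
$$\mathbb E\sup_{\mathcal G}e^{\lambda\nu_n(g_t)}\le e^{(1+o(1))\lambda^2}.$$
By Markov's inequality, $\sup_{\mathcal G}\nu_n(g_t)\le(1+o_P(1))\lambda$. Applying this to arbitrarily fine finite nets of unit vectors proves the claim.

**Part 4.** Take a grid of spacing $2\lambda$ in $\{t:b_n/4\le s\le b_n/2\}$. For large $n$ it lies in $\mathcal G$, and it has $q\asymp b_n/\lambda$ points. For distinct grid points, the formulas in the proof of Lemma 3 give
$$P(e_te_{t'})\le Ce^{-(t-t')^2/2}\le Cb_n^{-4},\qquad Pe_t\le1/N_t\le Ce^{-b_n^2/32}.$$
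Summing over pairs shows that $\max_{t\ne t'}P_n(e_te_{t'})=o_P(1)$. These bounds also show that the covariance matrix $\Sigma$ of $Z$ on the grid satisfies $\|\Sigma-I\|_{\rm Frob}\to0$. So the total variation distance between $N(0,\Sigma)$ and $N(0,I)$ tends to zero.

We use the following theorem of Bentkus (2003). For i.i.d. centered vectors $\Xi_i\in\mathbb R^q$ with identity covariance, the probability that $n^{-1/2}\sum_i\Xi_i$ lies in a convex set differs from the standard Normal probability by at most $400q^{1/4}\mathbb E|\Xi_1|^3/\sqrt n$. For the standardized vectors $(e_t(X_i))_t$, this bound is $\tilde O(\delta_n)$.

Divide the grid into $r$ blocks of at least $\lfloor q/r\rfloor$ points. For fixed $\varepsilon\in(0,1)$, the probability that $Z\le(1-\varepsilon)\lambda$ on a whole block is at most
$$\Phi((1-\varepsilon)\lambda)^{\lfloor q/r\rfloor}+o(1)\to0.$$
We take $t_j^*$ to be the maximizer of $Z$ in block $j$. $\Box$

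The last lemma shows that a component in the extreme range gains little likelihood.

**Lemma 5.** *Let $\Psi(t,\omega)=\sum_i\log\{1+\omega e_t(X_i)/\sqrt n\}-\omega\sqrt n\,Pe_t$. Then*
$$\sup_{t\in\mathcal E,\ \omega\ge0}\Psi(t,\omega)=O_P(\log m_n).$$

*Proof.* Put $c=\omega e_t/\sqrt n$. By Lemma 3, $c\le C\sqrt{m_n}\,\omega$. Since $1+c/2-\sqrt{1+c}\ge c^2/\{8(1+c)\}$, we have
$$\mathbb Ee^{\Psi/2}\le\exp\{nP(\sqrt{1+c}-1-c/2)\}\le\exp\Big\{-\frac{\omega^2}{8(1+C\sqrt{m_n}\,\omega)}\Big\}.$$
The variable $\Psi$ has variance at most $\omega^2$, and its mean is at most $\omega^2$ in absolute value. The derivative $\partial_t\Psi$ has variance at most $\omega^2\|\partial_te_t\|_2^2$. Its mean is $-nP\{c\,\partial_tc/(1+c)\}$, which is at most $\omega^2\|\partial_te_t\|_2$ in absolute value.

On each of the two intervals of $\mathcal E$,
$$\sup_t(e^{\Psi/4}-1)_+\le|\Psi|e^{\Psi/4}\big|_{t=t_0}+\int|\partial_t\Psi|e^{\Psi/4}\,dt.$$
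The Cauchy–Schwarz inequality and Lemma 3 now give
$$\mathbb E\sup_{\mathcal E}(e^{\Psi/4}-1)_+\le Cm_n(\omega+\omega^2)\exp\Big\{-\frac{\omega^2}{16(1+C\sqrt{m_n}\,\omega)}\Big\}.$$
The sum of the right side over $\omega=2^i$, $i\in\mathbb Z$, is $O(m_n^2)$. This proves the claim for these values of $\omega$.

Finally, $\Psi$ is concave in $\omega$ and vanishes at zero. So $\Psi(t,\omega)\le2\Psi(t,2^i)_+$ whenever $2^i\le\omega\le2^{i+1}$. $\Box$

## Appendix B: Proof of Theorem 2

We work on the event that the sample lies in $\mathcal X_n$ and the conclusions of Lemma 1 hold. We discard any components of zero weight. For the remaining ones, define
$$S_{j,m}=\sum_i\frac{\partial_t^m\phi_\sigma(X_i-t_j)}{\hat f(X_i)}.$$
The likelihood equations for the weights say that $S_{j,0}=n$.

**Step 1: Separating the central and tail components.**

One of the $K+1$ disjoint intervals $(C_*^{(i)}(\rho_n),C_*^{(i+1)}(\rho_n)]$, $0\le i\le K$, contains no $|t_j|$. Let $\Gamma$ be its right endpoint, so that $\rho_n\le\Gamma\le\sqrt\lambda$. We call a component a tail component if $|t_j|>\Gamma$, and central otherwise.

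By consistency there are w.h.p. at least $k$ central components, and so at most $r$ tail components. Each tail mean lies in $\mathcal G$ or $\mathcal E$, and we write $j\in\mathcal G$ or $j\in\mathcal E$ accordingly. Decompose
$$u=\frac{\hat f}{f_0}-1=a+\sum_{j\ {\rm tail}}c_j,\qquad c_j=\frac{w_j\phi_\sigma(\cdot-t_j)}{f_0}.$$
Lemma 2 applies to $a$ with constant $\Gamma$. Writing $e_j,z_j,s_j,N_j,J_j$ for the values at $t_j$, we have on $\mathcal X_n$
$$c_j=n^{-1/2}\omega_je_jJ_j,\qquad\omega_j=\sqrt n\,w_jN_j.$$

**Step 2: Crude bounds.**

By Lemma 2, only a fraction $o(1)$ of $\int|a|f_0$ comes from $|x|>\Gamma/2$. Only a fraction $o(1)$ of the mass of each tail component lies in $|x|\le\Gamma/2$. Hence $\|a\|_1\le2\|u\|_1=\tilde O(n^{-1/2})$. Applying Lemma 2 again,
$$\|a\|_2=\tilde O(n^{-1/2}),\qquad\sup_{\mathcal X_n}|a|\le n^{-2/5}.\tag{4}$$

Let $\chi(v)=\min(v,v^2)$ for $v\ge0$. We have $c_j\le|u|+|a|$ and $\chi(|u|)\le6(\sqrt{1+u}-1)^2$. Lemma 1 and (4) therefore give $P\chi(c_j)=\tilde O(1/n)$.

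On $\mathcal X_n$ we have $|\partial_x\log c_j|\le Cy_n$. So $c_j$ is within a constant factor of its maximum over $\mathcal X_n$ on some subinterval of length $1/y_n$. That subinterval has probability at least $1/(Cnm_n)$. It follows that
$$\sup_{\mathcal X_n}c_j=\tilde O(1),\qquad\omega_j^2\le2nP(c_j^21_{\mathcal X_n})=\tilde O(1).\tag{5}$$

**Step 3: An upper bound on the likelihood.**

Let $v=a+\sum_{j\in\mathcal G}c_j$. Since $Pu=0$, $Pc_j=w_j$ and $c_j\ge0$,
$$\ell(\hat f)\le n\{P_n\log(1+v)-Pv\}+\sum_{j\in\mathcal E}n\Big\{P_n\log\Big(1+\frac{c_j}{1+a}\Big)-w_j\Big\}.\tag{6}$$

We first consider $j\in\mathcal E$. The equation $S_{j,0}=n$ says that $P_n\{c_j/(1+u)\}=w_j$. With (5) and Lemma 3, this gives $nP_nc_j=\tilde O(nw_j)\le n^{1/4+o(1)}$. So by (4), removing $a$ from the $j$th term of (6) changes that term by $o(1)$.

Expanding the concave function $\log(1+c)$ at $c=n^{-1/2}\omega_je_j$, we find
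$$n\{P_n\log(1+c_j)-w_j\}\le\Psi(t_j,\omega_j)+\omega_j\nu_n\{e_j(J_j-1)\}+\omega_j^2\,P_ne_j^2\,\sup_{\mathcal X_n}|J_j-1|.$$
By (5) and Lemmas 4 and 5, the right side is at most $O_P(\log m_n)$. A fitted mean can lie in $\mathcal E$ only if $R_n\ge y_n/3$, and in that case $\lambda^2=m_n+O(1)$. So the sum over $\mathcal E$ in (6) is at most $o_P(\lambda^2)$.

We turn to the first term of (6). By (4), (5) and Lemma 3, $\sup_{\mathcal X_n}|v|=o(1)$. Hence $\log(1+v)=v-(1/2+o(1))v^2$ at the data points. Put $A=\sqrt n\|a\|_2$. Dropping the mass of the $c_j$ outside $\mathcal X_n$, and using Lemma 2 and part 2 of Lemma 4, we get
$$n(P_n-P)v\le\Gamma\zeta_nA+\sum_{j\in\mathcal G}\omega_jZ(t_j)+o_P(1),$$
where $\Gamma\zeta_n=o_P(\lambda)$.

For the quadratic term, Lemma 2 gives $nP_na^2=(1+o_P(1))A^2$. Since $|t_j|>\Gamma$, it also gives
$$\sqrt n\,P_n(|a|e_j)\le A\,P_n(FG_n)=o_P(1)A.$$
Together with part 1 of Lemma 4, these bounds yield
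$$nP_nv^2=(1+o_P(1))\Big\{A^2+\sum_{j\in\mathcal G}\omega_j^2+\Omega\Big\},\qquad\Omega=\sum_{j\ne l\in\mathcal G}\omega_j\omega_lP_n(e_je_l)\ge0.\tag{7}$$

Since $\ell(\hat f)\ge0$ and $Z(t_j)=O_P(\lambda)$, we conclude that $A$ and the $\omega_j$, $j\in\mathcal G$, are $O_P(\lambda)$. Completing the square then gives
$$2\ell(\hat f)\le\sum_{j\in\mathcal G}Z(t_j)^2-\sum_{j\in\mathcal G}\{\omega_j-Z(t_j)\}^2-A^2-\Omega+o_P(\lambda^2).\tag{8}$$

**Step 4: A matching lower bound.**

Take the points $t_j^*$ of Lemma 4, and let $w_j^*=\lambda/(\sqrt nN_{t_j^*})$. For large $n$ the density
$$f^*=\Big(1-\sum_{j=1}^rw_j^*\Big)f_0+\sum_{j=1}^rw_j^*\phi(\cdot-t_j^*)$$
belongs to $\mathcal P_K$. On $\mathcal X_n$,
$$u^*=f^*/f_0-1=n^{-1/2}\lambda\sum_j(e_{t_j^*}-1/N_{t_j^*}),$$
which is uniformly $o(1)$. Part 4 of Lemma 3 gives $nP_nu^*=\lambda\sum_jZ(t_j^*)+o(1)$. Lemma 4 gives $nP_n(u^*)^2=(r+o_P(1))\lambda^2$. Hence
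$$2\ell(\hat f)\ge2\ell(f^*)\ge(r-o_P(1))\lambda^2.\tag{9}$$
When $r=0$ this holds with $f^*=f_0$.

**Step 5: The form of the fit.**

The first sum in (8) has at most $r$ terms. By part 3 of Lemma 4, each term is at most $(1+o_P(1))\lambda^2-Y(t_j)^2$. Comparing with (9), we see that w.h.p. exactly $r$ tail components lie in $\mathcal G$. There are then exactly $k$ central components and none in $\mathcal E$.

The comparison also shows that every subtracted term is $o_P(\lambda^2)$. Since $\omega_j\ge0$, for tail components $j\ne l$ we obtain
$$\frac{Z(t_j)}\lambda\overset{p}{\to}1,\quad\frac{\omega_j}\lambda\overset{p}{\to}1,\quad\frac{Y(t_j)}\lambda\overset{p}{\to}0,\quad\frac A\lambda\overset{p}{\to}0,\quad P_n(e_je_l)\overset{p}{\to}0.\tag{10}$$
Now $u=v$, so part 1 of the theorem follows from (7)–(10).

The central components converge to the true ones by Lemma 1. We label them $1,\dots,k$. At any deterministic point $Z$ has variance at most one, so (10) rules out $t_j=\pm R_n$ w.h.p. Finally, a tail weight equals $\omega_j/(\sqrt nN_j)$, and $1\le N_j\le n^{1/4+o(1)}$. This proves part 2. Since the fit is interior, we also have $S_{j,1}=0$ for all $j$.

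We record one more consequence of (10). For polynomials $p,q$ and tail components $j\ne l$, the Cauchy–Schwarz inequality and Lemma 4 give
$$P_n\{|p(z_j)q(z_l)|e_je_l\}\le\{P_n(e_je_l)\}^{1/2}\{P_n(p(z_j)^4e_j^2)\}^{1/4}\{P_n(q(z_l)^4e_l^2)\}^{1/4}=o_P(1).\tag{11}$$

**Step 6: The outer product of the scores.**

We have $H_K=B_K-D$, where $D=\sum_i\nabla^2_\theta f_\theta(X_i)/\hat f(X_i)$ at the fit. We regard these matrices as bilinear forms. To prove part 3, it suffices to find a basis in which $B_K$ has a positive definite limit and $D$ tends to zero.

We use the $2k$ central directions
$$n^{-1/2}\partial_{w_j}\ \ (2\le j\le k),\qquad n^{-1/2}\partial_{t_j}\ \ (j\le k),\qquad n^{-1/2}\partial_{\sigma^2},$$
and, for each tail component, the two directions
$$\mathsf d_j=\frac{w_j}{\omega_j}\partial_{w_j},\qquad\mathsf d_j'=\frac1{\omega_j}\big(\sigma^2\partial_{t_j}-s_jw_j\partial_{w_j}\big).$$

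At the data points, $\hat f=(1+o(1))f_0$ uniformly. For $j\le k$ and $m\le4$, the function $\partial_t^m\phi_\sigma(\cdot-t_j)/\hat f$ is therefore bounded there by $CF$, and it is within $o_P(1)F$ of $\partial_t^m\phi(\cdot-\mu_j)/f_0$. The tail components contribute $\tilde O(n^{-1/2})$, in $L^2(P_n)$, to the score for $\sigma^2$.

So $\sqrt n$ times the scores in the central directions converge, in $L^2(P_n)$, to the scores of the true $k$-component model. The Fisher information $I_0$ of that model is positive definite, because the functions $\phi(\cdot-\mu_j)$ and their first two derivatives are linearly independent.

Direct differentiation shows that $\sqrt n$ times the scores in the directions $\mathsf d_j$ and $\mathsf d_j'$ are
$$\frac{e_jJ_j}{1+u}+O(1/N_j)\qquad\text{and}\qquad\frac{z_je_jJ_j}{1+u}+O(|s_j|/N_j).$$
The remainders come from $w_1=1-\sum_{j>1}w_j$, and they tend to zero uniformly. By Lemma 4 and (11), these $2r$ functions are asymptotically orthonormal in $L^2(P_n)$. Their inner products with the central scores are at most $CP_n(FG_n)+o_P(1)=o_P(1)$.

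Thus $B_K\overset{p}{\to}\mathrm{diag}(I_0,I_{2r})$ in this basis. The central scores have the same limits for the fit with $K$ components as for the fit with $k$ components. Since $I_0$ is nonsingular, this proves part 4.

**Step 7: The Hessian.**

Recall that $\partial_{\sigma^2}\phi_\sigma=\frac12\partial_t^2\phi_\sigma$ and that $S_{j,1}=0$. In the original coordinates, the only nonzero entries of $D$ are
$$D_{t_jt_j}=w_jS_{j,2},\quad D_{\sigma^2w_j}=\tfrac12(S_{j,2}-S_{1,2}),\quad D_{\sigma^2t_j}=\tfrac12w_jS_{j,3},\quad D_{\sigma^2\sigma^2}=\tfrac14\sum_jw_jS_{j,4}.$$
Let $2\le m\le4$. For a central component, Step 6 and the law of large numbers give $S_{j,m}/n\overset{p}{\to}\int\partial_t^m\phi(x-\mu_j)\,dx=0$. For a tail component,
$$(1+|s_j|)|S_{j,m}|\le CnN_jP_nG_n=o_P(nN_j).$$
Since $w_j/\omega_j=1/(\sqrt nN_j)$, these bounds show that every entry of $D$ in the new basis is $o_P(1)$, except possibly
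$$D(\mathsf d_j',\mathsf d_j')=\sigma^4w_jS_{j,2}/\omega_j^2 .$$

To treat this entry, define the following linear functional on polynomials:
$$T_j(p)=nP_n\Big(\frac{p\,c_j}{1+u}\Big)-nP(p\,c_j).$$
The equations $S_{j,0}=n$ and $S_{j,1}=0$ say that $T_j$ vanishes on polynomials of degree at most one. Also $\sigma^4w_jS_{j,2}=T_j\{(x-t_j)^2\}$. We may therefore replace $(x-t_j)^2$ by any monic quadratic, and we choose $p=z_j^2-1$. This gives
$$\sigma^4w_jS_{j,2}=\omega_j\nu_n(pe_jJ_j)-nP(pc_j1_{\mathcal X_n^c})-\omega_jP_n\Big(pe_jJ_j\frac{\sqrt n\,u}{1+u}\Big).$$

We bound the three terms in turn.

- The first term is $\omega_j\{\sqrt2\,Y(t_j)+o_P(1)\}$, which is $o_P(\lambda^2)$ by (10).
- The second term is $\tilde O(\delta_n)$, by part 4 of Lemma 3.
- In the third term, (10) shows that $J_j\sqrt n\,u/(1+u)$ is within $o_P(\lambda)$ of $\sum_l\omega_le_l$ in $L^2(P_n)$. We have $P_n(p^2e_j^2)=O_P(1)$ and $P_n(pe_j^2)\overset{p}{\to}\mathbb E(\xi^2-1)=0$, and (11) handles $l\ne j$. So this term is also $o_P(\lambda^2)$.

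Since $\omega_j/\lambda\overset{p}{\to}1$, we conclude that $D(\mathsf d_j',\mathsf d_j')\overset{p}{\to}0$. This proves part 3 and completes the proof. $\Box$
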